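\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A sharp reverse Holevo bound for binary ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Holevo's theorem, the accessible information $I$ of an ensemble of quantum states is at most its Holevo information $\chi$. For ensembles of two states, Jain and Nayak proved bounds in the opposite direction that do not depend on the dimension. We find the optimal such bound for equal priors. Let $h$ be the binary entropy. If two equiprobable states, of any rank and in any finite dimension, have $\chi=h(\lambda)$, then
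$$
I\ \geq\ \log 2-h\Big(\tfrac12-\sqrt{\lambda(1-\lambda)}\Big)\ .
$$
Pure states give equality, and together with Holevo's bound this describes all possible pairs $(\chi,I)$. Written in terms of conditional entropies, the inequality holds for arbitrary priors. It follows that no binary ensemble has $\chi-I$ larger than $0.2017\ldots$ bits, and that collective measurements never raise the capacity of a binary-input classical-quantum channel by more than this amount. We determine the cases of equality. For each fixed pair of unequal priors, we find the largest possible value of $\chi$ to leading order as $I\to0$; here pure states are no longer extremal.
\end{abstract}

\section{Introduction}

\subsection{The Holevo bound}

Let $\cH$ be a finite dimensional Hilbert space. We equip the operators on $\cH$ with the inner product $\langle A,B\rangle=\Tr[A^*B]$, whose norm is $\|\cdot\|_2$, and we write $\|\cdot\|$ for the operator norm. Left and right multiplication by $A$ are denoted by $L_A$ and $R_A$. Logarithms are natural, so that one bit is $\log2$. Put $\eta(x)=-x\log x$ and $h(x)=\eta(x)+\eta(1-x)$. The entropy of $A\geq0$ is $S(A)=\Tr[\eta(A)]$, and the relative entropy of two density matrices is $S(\sigma\|\rho)=\Tr[\sigma(\log\sigma-\log\rho)]$.

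A {\em binary ensemble} consists of two density matrices $\sigma_0,\sigma_1$ on $\cH$ and priors $p_0,p_1>0$ with $p_0+p_1=1$. It encodes a random bit $X$: with probability $p_x$ we have $X=x$, and the system is prepared in the state $\sigma_x$. Throughout,
\begin{equation}\label{notation}
\rho=p_0\sigma_0+p_1\sigma_1\ ,\qquad \delta=p_0\sigma_0-p_1\sigma_1\ ,\qquad d=\log2-h(p_0)\ .
\end{equation}
Thus $d\geq0$, and $d=0$ exactly for equal priors. In proofs we replace $\cH$ by the support of $\rho$, so that $\rho$ is invertible.

A {\em measurement} is a finite family of operators $M_y\geq0$ with sum $\one$. Its outcome $Y$ has the joint distribution $p_x\Tr[\sigma_xM_y]$ with $X$.

\begin{definition}
The {\em accessible information} $I$ of the ensemble is the supremum, over all measurements, of the Shannon mutual information $I(X;Y)$. The {\em Holevo information} is
$$
\chi=S(\rho)-\sum_xp_xS(\sigma_x)=\sum_xp_xS(\sigma_x\|\rho)\ .
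$$
\end{definition}

Holevo \cite{H73} proved that $I\leq\chi$. One also has $\chi\leq h(p_0)$. The difference $h(p_0)-\chi$ is the conditional entropy of $X$ given the quantum system, while $h(p_0)-I$ is the least conditional entropy of $X$ given the outcome of a measurement.

Our results are expressed through the function
\begin{equation}\label{psi}
\psi(s)=\log2-h\Big(\frac{1-\sqrt s}{2}\Big)=\sum_{k=1}^\infty\frac{s^k}{2k(2k-1)}\ ,\qquad 0\leq s\leq1\ .
\end{equation}
The series shows that $\psi$ is a strictly increasing and strictly convex bijection from $[0,1]$ to $[0,\log2]$.

\begin{example}\label{ex:pure}
Call $(\sigma_0,\sigma_1)$ a {\em pure pair with overlap $F$} if
$$
\sigma_x=U\big(|u_x\rangle\langle u_x|\otimes\tau\big)U^*\ ,\qquad x=0,1\ ,
$$
where $u_0,u_1\in\C^2$ are unit vectors with $|\langle u_0,u_1\rangle|=F$, $\tau$ is a density matrix, and $U$ is an isometry. Neither $\tau$ nor $U$ affects $\chi$ or $I$. For equal priors,
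\begin{equation}\label{purevalues}
\chi=h\Big(\frac{1-F}2\Big)=\log2-\psi(F^2)\ ,\qquad I=\psi(1-F^2)\ .
\end{equation}
The formula for $I$ is due to Levitin \cite{L95}; it is recovered in Section~\ref{Sec:Eq}. Fuchs \cite{F98} observed that within this family, $\chi-I$ is largest when the two vectors make an angle of $45$ degrees.
\end{example}

For mixed states, no general closed formula for $I$ is known. It is therefore useful to know how small $I$ can be when the easily computed quantity $\chi$ is given. For ensembles with many members, $\chi-I$ can be arbitrarily large \cite{DHLST04}. The binary case was taken up by Jain and Nayak \cite{JN06}, who proved lower bounds on $I$ that depend only on $\chi$ and the priors. For equal priors, and in bits, they obtain
\begin{equation}\label{JN}
I\geq1-\sqrt{1-\chi^2}\ .
\end{equation}
A better bound follows by combining two inequalities for the fidelity, as we recall at the end of this section. To our knowledge, neither the optimal bound nor the largest possible value of $\chi-I$ has been determined.

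\subsection{Main results}

We solve both problems, the first for equal priors and the second for arbitrary priors. The basic inequality is Theorem~\ref{thm:main}, and it is proved in Section~\ref{Sec:Rev}. Section~\ref{Sec:Eq} treats its cases of equality and proves Corollaries~\ref{cor:range} and~\ref{cor:gap}, which give the joint range of $(\chi,I)$ and the largest gap.

Section~\ref{Sec:Prior} concerns ensembles with fixed priors and little information. Theorem~\ref{thm:weak} gives the optimal bound to leading order in this regime. Section~\ref{Sec:Cap} applies these results to the capacities of channels.

We first look at commuting states, where the quantity that links $\chi$ to $I$ is easy to see.

\subsection{The classical case}

Suppose that $\sigma_0$ and $\sigma_1$ commute, and measure in a common eigenbasis. After the measurement, the conditional probabilities of $X=0$ and $X=1$ are $(1\pm y)/2$, where the random bias $y$ is an eigenvalue of $\rho^{-1}\delta$. By \eqref{psi},
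$$
\chi+d=I+d={\mathbb E}\,\psi(y^2)\ .
$$
Let $m={\mathbb E}\,y^2$, so that $1-m$ is the least mean square error in estimating $(-1)^X$. Convexity of $\psi$ gives
\begin{equation}\label{classical}
\psi(m)\ \leq\ I+d\ =\ \chi+d\ \leq\ m\log2\ \leq\ \log2-\psi(1-m)\ .
\end{equation}
The quantity $m$ has a natural quantum version. With it, the bound $\chi+d\leq m\log 2$ fails, already for pure pairs. We shall show that the weaker bound by the last term in \eqref{classical} remains true, and becomes sharp.

\subsection{Quantum least squares estimation}

\begin{definition}
Let $\Lambda$ be the unique solution of $\frac12(\rho\Lambda+\Lambda\rho)=\delta$. It is self-adjoint. Define
$$
m=\Tr[\rho\Lambda^2]=\Tr[\delta\Lambda]\ .
$$
\end{definition}

The operator $\Lambda$ is Personick's least squares estimator \cite{P71} of $(-1)^X$. Its spectral measurement is the one used by Fuchs and Caves \cite{FC94} to bound $I$ from below. In an orthonormal eigenbasis of $\rho$, with eigenvalues $\gamma_i$,
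\begin{equation}\label{mformula}
m=\sum_{i,j}\frac{2|\delta_{ij}|^2}{\gamma_i+\gamma_j}\ .
\end{equation}

The values \eqref{purevalues} trace out the graph of the increasing function
\begin{equation}\label{Phi}
\Phi(x)=\psi\big(1-\psi^{-1}(\log2-x)\big)\ ,\qquad 0\leq x\leq\log2\ .
\end{equation}
Equivalently, $\Phi(h(\lambda))=\log2-h\big(\frac12-\sqrt{\lambda(1-\lambda)}\big)$.

\begin{theorem}\label{thm:main}
Every binary ensemble satisfies
\begin{equation}\label{sandwich}
\psi(m)\ \leq\ I+d\ \leq\ \chi+d\ \leq\ \log2-\psi(1-m)\ .
\end{equation}
Consequently,
\begin{equation}\label{main}
I+d\ \geq\ \Phi(\chi+d)\ ,
\end{equation}
and in particular $I\geq\Phi(\chi)$ for equal priors. When $0<\chi+d<\log2$, equality holds in \eqref{main} if and only if the priors are equal and $(\sigma_0,\sigma_1)$ is a pure pair.
\end{theorem}

The new part of \eqref{sandwich} is its last inequality. The information guaranteed by \eqref{main} is obtained simply by measuring $\Lambda$. For equal priors, there are no further constraints on $\chi$ and $I$:

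\begin{corollary}\label{cor:range}
The set of pairs $(\chi,I)$ arising from two equiprobable states, over all finite dimensions, is exactly
$$
\{(\chi,I)\ :\ 0\leq\chi\leq\log2\ ,\ \ \Phi(\chi)\leq I\leq\chi\}\ .
$$
\end{corollary}

To state the consequences for arbitrary priors, set
$$
\chi_*=h\big(\sin^2\tfrac\pi8\big)=\log2-\psi(\tfrac12)\ ,\qquad \kappa_*=2\chi_*-\log2\ .
$$
In bits, $\chi_*=0.6008\ldots$ and $\kappa_*=0.2017\ldots$.

\begin{corollary}\label{cor:gap}
Every binary ensemble satisfies
\begin{equation}\label{gap}
\chi-I\leq\kappa_*\ .
\end{equation}
Equality holds if and only if the priors are equal and $(\sigma_0,\sigma_1)$ is a pure pair with overlap $2^{-1/2}$. Moreover, if $\chi\geq\chi_*$, then $I\geq\Phi(\chi)$, whatever the priors.
\end{corollary}

When the priors are unequal and $\chi$ is small, \eqref{main} gives no positive lower bound on $I$. A separate argument covers this case.

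\begin{theorem}\label{thm:weak}
Fix $p_0,p_1>0$. Let $\chi_{\max}(J)$ be the supremum of $\chi$ over all binary ensembles, in all finite dimensions, that have these priors and satisfy $I\leq J$. Then as $J\to0$,
\begin{equation}\label{weak}
\chi_{\max}(J)=\frac J2\log\frac1J+O\Big(J\log\log\frac1J\Big)\ ,
\end{equation}
where the implied constant depends only on the priors.
\end{theorem}

The leading coefficient $1/2$ does not depend on the priors, although pure pairs attain it only when the priors are equal; see Remark~\ref{rem:pure}. We do not determine $\chi_{\max}$ exactly for unequal priors. We also leave open whether $I\geq\Phi(\chi)$ holds for unequal priors when $\chi<\chi_*$.

Finally, we compare Theorem~\ref{thm:main} with what can be obtained from the fidelity $F=\Tr|\sigma_0^{1/2}\sigma_1^{1/2}|$. For equal priors, Fuchs and van de Graaf \cite{FG99} proved $I\geq(1-F)\log2$, and Roga, Fannes and \.Zyczkowski \cite{RFZ10} proved $\chi\leq h((1-F)/2)$. If $\chi=h(\lambda)$ with $\lambda\leq1/2$, these combine to give
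\begin{equation}\label{fid}
I\geq2\lambda\log2\ .
\end{equation}
This improves \eqref{JN}, but it is strictly weaker than $I\geq\Phi(\chi)$ for every $\lambda\in(0,1/2)$. At $\chi=1/2$ bit, the bounds \eqref{JN}, \eqref{fid} and \eqref{main} give approximately $0.134$, $0.220$ and $0.305$ bits. For the gap, \eqref{fid} gives only $\chi-I\leq\log(5/4)$, about $0.322$ bits. The loss occurs because one of the two fidelity inequalities is saturated by erasure channels and the other by pure states. In \eqref{sandwich}, the two outer inequalities are saturated by the same ensembles.

\section{Reversing the Holevo bound}\label{Sec:Rev}

We start with the first inequality in \eqref{sandwich}, which has the same proof as in the classical case.

\begin{lemma}\label{lem:meas}
We have $0\leq m\leq1$ and $I+d\geq\psi(m)$.
\end{lemma}

\begin{proof}
Write $\Lambda=\sum_yy\,\Pi_y$ in terms of its spectral projections, and let $P(y)=\Tr[\rho\Pi_y]>0$. The equation for $\Lambda$ gives $\Tr[\delta\Pi_y]=yP(y)$. Thus, for the measurement $\{\Pi_y\}$, the conditional probabilities of $X=0$ and $X=1$ given the outcome $y$ are $(1\pm y)/2$. In particular $|y|\leq1$, and $m=\sum_yP(y)y^2\in[0,1]$. By Jensen's inequality,
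$$
I\geq h(p_0)-\sum_yP(y)\,h\Big(\frac{1+y}2\Big)=-d+\sum_yP(y)\psi(y^2)\geq-d+\psi(m)\ .
$$
\end{proof}

For the last inequality in \eqref{sandwich} we use an exact formula for the difference of two resolvents. It is an instance of the identity of Carlen and Vershynina \cite[Lemma 2.1]{CV17} for the inverse of a compressed operator. Here the Hilbert space is taken to be real, and $L_A+R_B$ is compressed to the subspace of self-adjoint matrices, on which it becomes $\frac12(L_{A+B}+R_{A+B})$. We include the computation.

\begin{lemma}\label{lem:res}
Let $A$ and $B$ be positive definite matrices of the same size. Put $\cT=L_A+R_B$ and $W=\cT^{-1}\one-(A+B)^{-1}$. Then
\begin{equation}\label{res}
\langle\one,\cT^{-1}\one\rangle=\Tr[(A+B)^{-1}]+\langle W,\cT W\rangle\ .
\end{equation}
The last term is non-negative, and it vanishes if and only if $AB=BA$.
\end{lemma}

\begin{proof}
Let $G=(A+B)^{-1}$. Since $G$ is self-adjoint,
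$$
\langle G,\cT G\rangle=\Tr[GAG]+\Tr[G^2B]=\Tr[G]\ .
$$
Expanding the square,
$$
\langle W,\cT W\rangle=\langle\one,\cT^{-1}\one\rangle-2\Tr[G]+\langle G,\cT G\rangle\ ,
$$
which is \eqref{res}. The operator $\cT$ is positive definite, so the remainder vanishes if and only if $AG+GB=\one$. Since $AG+BG=\one$, this says that $B$ commutes with $G$, or equivalently with $A$.
\end{proof}

Integrating \eqref{res} gives a lower bound on the entropy of an average.

\begin{lemma}\label{lem:ent}
Let $A,B\geq0$ be $n\times n$ matrices, with orthonormal eigenbases $\{e_i\}$, $\{f_j\}$ and eigenvalues $\{a_i\}$, $\{b_j\}$. Then
\begin{equation}\label{ent}
S\Big(\frac{A+B}2\Big)\geq\sum_{i,j}|\langle e_i,f_j\rangle|^2\,\eta\Big(\frac{a_i+b_j}2\Big)\ ,
\end{equation}
with equality if and only if $AB=BA$.
\end{lemma}

\begin{proof}
Write $M=(A+B)/2$, $c_{ij}=|\langle e_i,f_j\rangle|^2$ and $\mu_{ij}=(a_i+b_j)/2$. For $t>0$, apply Lemma~\ref{lem:res} to $(t+A)/2$ and $(t+B)/2$, and call the resulting operator and matrix $\cT_t$ and $W_t$. The matrices $|e_i\rangle\langle f_j|$ form an orthonormal eigenbasis of $\cT_t$, with eigenvalues $t+\mu_{ij}$. Hence
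\begin{equation}\label{res2}
\sum_{i,j}\frac{c_{ij}}{t+\mu_{ij}}-\Tr[(t+M)^{-1}]=\langle W_t,\cT_tW_t\rangle\ .
\end{equation}
Now insert the formula
$$
\eta(x)=\int_0^\infty\Big(1-\frac x{1+t}-\frac t{t+x}\Big)\dd t\ ,\qquad x\geq0\ ,
$$
on both sides of \eqref{ent}. The affine terms cancel, because $\sum c_{ij}=n$ and $\sum c_{ij}\mu_{ij}=\Tr[M]$. By \eqref{res2},
$$
S(M)-\sum_{i,j}c_{ij}\eta(\mu_{ij})=\int_0^\infty t\,\langle W_t,\cT_tW_t\rangle\dd t\ .
$$
The integrand vanishes identically if $AB=BA$, and is strictly positive otherwise.
\end{proof}

\begin{remark}
The inequality \eqref{ent} can also be deduced from the Golden--Thompson inequality, since the resolvent is a Laplace transform. The weights $a_ic_{ij}$ and $b_jc_{ij}$ are those used by Nussbaum and Szko\l a \cite{NS09} in hypothesis testing. Applied directly to $\sigma_0$ and $\sigma_1$, Lemma~\ref{lem:ent} bounds $\chi$ from {\em below}. To obtain an upper bound, we apply it to a Gram matrix of the ensemble and its reflection.
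\end{remark}

Define $V:\cH\oplus\cH\to\cH$ by
$$
V(\xi_0\oplus\xi_1)=(p_0\sigma_0)^{1/2}\xi_0+(p_1\sigma_1)^{1/2}\xi_1\ ,
$$
and put $\Gamma=V^*V$ and $Z=\one\oplus(-\one)$. Then
\begin{equation}\label{gram}
VV^*=\rho\ ,\qquad VZV^*=\delta\ ,\qquad \tfrac12(\Gamma+Z\Gamma Z)=p_0\sigma_0\oplus p_1\sigma_1\ .
\end{equation}
Since $\Gamma$ and $\rho$ have the same non-zero eigenvalues,
\begin{equation}\label{cond}
\log2-(\chi+d)=h(p_0)-\chi=S\Big(\frac{\Gamma+Z\Gamma Z}2\Big)-S(\Gamma)\ .
\end{equation}

Let $\{e_i\}$ be any orthonormal eigenbasis of $\Gamma$, with eigenvalues $\gamma_i\geq0$, and let $Z_{ij}=\langle e_i,Ze_j\rangle$. The vectors $\gamma_i^{-1/2}Ve_i$ with $\gamma_i>0$ form an orthonormal eigenbasis of $\rho$, and $V^*$ maps them to $\gamma_i^{1/2}e_i$. In this basis of $\cH$, \eqref{gram} gives
\begin{equation}\label{entries}
\rho={\rm diag}(\gamma_i)\ ,\qquad \delta_{ij}=\sqrt{\gamma_i\gamma_j}\,Z_{ij}\ .
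\end{equation}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
For pairs $(i,j)$ with $\gamma_i+\gamma_j>0$, define
\begin{equation}\label{weights}
w_{ij}=\frac{\gamma_i+\gamma_j}2\,|Z_{ij}|^2\ ,\qquad x_{ij}=\frac{\gamma_i-\gamma_j}{\gamma_i+\gamma_j}\ .
\end{equation}
The other pairs contribute nothing to the sums below. Because $Z$ is unitary, every row and column of the matrix $(|Z_{ij}|^2)$ has sum one. Therefore $\sum w_{ij}=\Tr[\Gamma]=1$, and
$$
S(\Gamma)=\sum_{i,j}|Z_{ij}|^2\,\frac{\eta(\gamma_i)+\eta(\gamma_j)}2\ .
$$
By the definition of $\psi$,
$$
\eta\Big(\frac{\gamma_i+\gamma_j}2\Big)-\frac{\eta(\gamma_i)+\eta(\gamma_j)}2=\frac{\gamma_i+\gamma_j}2\,\psi(x_{ij}^2)\ .
$$
Apply Lemma~\ref{lem:ent} with $A=\Gamma$, $B=Z\Gamma Z$ and $f_j=Ze_j$. Using \eqref{cond} and then Jensen's inequality, we obtain
\begin{equation}\label{twosteps}
\log2-(\chi+d)\ \geq\ \sum_{i,j}w_{ij}\psi(x_{ij}^2)\ \geq\ \psi\Big(\sum_{i,j}w_{ij}x_{ij}^2\Big)\ .
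\end{equation}
By \eqref{entries} and \eqref{mformula},
$$
1-\sum_{i,j}w_{ij}x_{ij}^2=\sum_{\gamma_i,\gamma_j>0}\frac{2\gamma_i\gamma_j}{\gamma_i+\gamma_j}\,|Z_{ij}|^2=m\ .
$$
This proves the last inequality in \eqref{sandwich}. The first is Lemma~\ref{lem:meas}, and the middle one is Holevo's bound.

Finally, the last inequality says that $m\geq1-\psi^{-1}(\log2-\chi-d)$. Hence
\begin{equation}\label{final}
I+d\geq\psi(m)\geq\Phi(\chi+d)\ .
\end{equation}
\end{proof}

\section{Structure of the extremal ensembles}\label{Sec:Eq}

We first check that pure pairs give equality. The next lemma is contained in Levitin's result \cite{L95}. Its short proof uses the function
$$
E(c)=\log2-\psi(1-c^2)\ ,\qquad 0\leq c\leq1\ ,
$$
familiar from Wootters' formula \cite{W98}. It satisfies $h(q)=E(2\sqrt{q(1-q)})$. If $c=1/\cosh s$ with $s>0$, then $E'(c)=s/\sinh s$. Thus $E$ is increasing and strictly convex.

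\begin{lemma}\label{lem:pure}
A pure pair with overlap $F$ has $I\leq\psi(1-F^2)$ for all priors.
\end{lemma}

\begin{proof}
A measurement on $\cH$ induces one on $\C^2$ with the same statistics, so we may assume $\sigma_x=|u_x\rangle\langle u_x|$. Put $c=2\sqrt{p_0p_1}$, $a_y=p_0\langle u_0,M_yu_0\rangle$ and $b_y=p_1\langle u_1,M_yu_1\rangle$. By the Cauchy--Schwarz inequality,
$$
\sum_y2\sqrt{a_yb_y}\geq c\sum_y|\langle u_0,M_yu_1\rangle|\geq cF\ .
$$
Omitting outcomes of probability zero, the conditional entropy of $X$ given $Y$ is
$$
\sum_y(a_y+b_y)\,E\Big(\frac{2\sqrt{a_yb_y}}{a_y+b_y}\Big)\geq E(cF)\ .
$$
Hence $I\leq E(c)-E(cF)$. The right side is non-decreasing in $c$, since its derivative is $E'(c)-FE'(cF)\geq0$. At $c=1$ it equals $\psi(1-F^2)$.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:main}]
For an equiprobable pure pair, $\frac12\sum_x|u_x\rangle\langle u_x|$ has eigenvalues $(1\pm F)/2$. So $\chi=\log2-\psi(F^2)$, and $\Phi(\chi)=\psi(1-F^2)$. By Lemma~\ref{lem:pure}, equality holds in \eqref{main}. This also proves \eqref{purevalues} for all $F\in[0,1]$.

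Conversely, suppose that equality holds in \eqref{main} and that $0<\chi+d<\log2$. By \eqref{final} and the strict monotonicity of $\psi$,
$$
\log2-(\chi+d)=\psi(1-m)\ .
$$
Thus $F:=\sqrt{1-m}$ lies in $(0,1)$, and both inequalities in \eqref{twosteps} are equalities. By Lemma~\ref{lem:ent}, $\Gamma$ commutes with $Z\Gamma Z$. By the strict convexity of $\psi$,
\begin{equation}\label{ratio}
|x_{ij}|=F\qquad\text{whenever}\quad w_{ij}>0\ .
\end{equation}

Let $\cK_{a,b}$ be the joint eigenspace on which $\Gamma=a$ and $Z\Gamma Z=b$. These spaces span $\cH\oplus\cH$, and $Z$ maps $\cK_{a,b}$ onto $\cK_{b,a}$. Taking the trace of the product of the two spectral projections gives
$$
\dim\cK_{a,b}=\sum_{\gamma_i=a,\ \gamma_j=b}|Z_{ij}|^2\ .
$$
Hence, by \eqref{ratio}, if $\cK_{a,b}\neq0$ and $a+b>0$, then $|a-b|=F(a+b)$. Since $0<F<1$, such $a$ and $b$ are distinct and both positive.

Choose an orthonormal basis $\{g_k\}$ of $\bigoplus_{a>b}\cK_{a,b}$ consisting of joint eigenvectors. Then the vectors $g_k$ and $Zg_k$ together form an orthonormal basis of the support of $\Gamma$, and
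$$
\Gamma g_k=\lambda_k\frac{1+F}2\,g_k\ ,\qquad \Gamma Zg_k=\lambda_k\frac{1-F}2\,Zg_k
$$
for numbers $\lambda_k>0$ with sum one. Let $\tau={\rm diag}(\lambda_k)$. Using this basis in \eqref{entries} identifies $\cH$ with a tensor product in which
$$
\frac{\rho\pm\delta}2=\frac14\begin{pmatrix}1+F&\pm\sqrt{1-F^2}\\ \pm\sqrt{1-F^2}&1-F\end{pmatrix}\otimes\tau\ .
$$
The left sides are $p_0\sigma_0$ and $p_1\sigma_1$. Thus $p_0=p_1=1/2$, and $(\sigma_0,\sigma_1)$ is the pure pair given by the vectors $\big(\sqrt{(1+F)/2},\,\pm\sqrt{(1-F)/2}\big)$, whose overlap is $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
It remains to show that every point of the stated set occurs. Fix $\chi\in[0,\log2]$. By \eqref{purevalues}, some pure pair $(\sigma_0',\sigma_1')$ has this Holevo information and accessible information $\Phi(\chi)$. Choose $y\in[0,1]$ with $\psi(y^2)=\chi$. The commuting states
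$$
\sigma_0''=\tfrac12{\rm diag}(1+y,1-y)\ ,\qquad \sigma_1''=\tfrac12{\rm diag}(1-y,1+y)
$$
have both informations equal to $\chi$.

For $0\leq\alpha\leq1$, the states $\alpha\sigma_x'\oplus(1-\alpha)\sigma_x''$ again have Holevo information $\chi$. Any measurement on them can be refined by first reading off the direct summand, whose label is independent of $X$. Their accessible information is therefore $\alpha\Phi(\chi)+(1-\alpha)\chi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $D(x)=x-\Phi(x)$, so that \eqref{main} reads
$$
\chi-I\leq D(\chi+d)\ .
$$
Under the increasing change of variables $x=\log2-\psi(1-s)$,
$$
D(x)=\log2-\psi(s)-\psi(1-s)\ .
$$
This is strictly concave in $s$ and symmetric about $s=1/2$. Hence $D$ attains its maximum $\kappa_*$ only at $\chi_*$, and is decreasing on $[\chi_*,\log2]$.

The first fact gives \eqref{gap}. Equality there requires $\chi+d=\chi_*$ and equality in \eqref{main}, so the cases of equality follow from Theorem~\ref{thm:main} and \eqref{purevalues}. The second fact gives $\chi-I\leq D(\chi)$ when $\chi\geq\chi_*$.
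\end{proof}

\section{Unequal priors}\label{Sec:Prior}

In this section the priors are fixed, and may also be equal. The letter $c$ denotes constants that depend only on the priors and may change from line to line. Put
$$
\theta=\sigma_0-\sigma_1\ ,\quad s_0=p_1\ ,\quad s_1=-p_0\ ,\quad v=p_0p_1\ ,\quad K=1/\min\{p_0,p_1\}\ .
$$
Then
\begin{equation}\label{basic}
\sigma_x=\rho+s_x\theta\leq K\rho\ ,\qquad \sum_xp_xs_x=0\ ,\qquad \sum_xp_xs_x^2=v\ .
\end{equation}
We need two elementary estimates for the information gained by measuring an observable.

\begin{lemma}\label{lem:obs}
For every self-adjoint $A$,
\begin{equation}\label{obs1}
\big(v\,\Tr[\theta A]\big)^2\leq\tfrac12I\,\Tr[\rho A^2]\ .
\end{equation}
If in addition $\|A\|\leq1/2$, then
\begin{equation}\label{obs2}
I\geq v\,\Tr[\theta A]-v\big(\tfrac12+\|A\|\big)\max_x\Tr[\sigma_xA^2]\ .
\end{equation}
\end{lemma}

\begin{proof}
Measure $A$. Let $P(a)$ be the probability of the eigenvalue $a$, and let $q_a$ be the conditional probability of $X=0$ given $a$. Then
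$$
v\,\Tr[\theta A]=\sum_aP(a)(q_a-p_0)a\ .
$$
Pinsker's inequality gives $I\geq2\sum_aP(a)(q_a-p_0)^2$, and \eqref{obs1} follows by the Cauchy--Schwarz inequality.

If $\|A\|\leq1/2$, then $x\mapsto p_x(1+s_xa)$ is a probability distribution for every eigenvalue $a$. The true conditional distribution of $X$ has non-negative relative entropy with respect to it. Therefore
$$
I\geq\sum_xp_x\Tr[\sigma_x\log(\one+s_xA)]\ .
$$
Now use \eqref{basic} and the bound $\log(1+z)\geq z-(\frac12+|z|)z^2$, valid for $|z|\leq1/2$.
\end{proof}

Fix $x\in\{0,1\}$, and abbreviate $\sigma=\sigma_x$ and $s=s_x$. For $t>0$ define
$$
\cT_t=L_\sigma+tR_\rho\ ,\qquad g(t)=\langle\theta,\cT_t^{-1}\theta\rangle\ .
$$
The relative entropy has the representation \cite{LR99}
\begin{equation}\label{LR}
S(\sigma\|\rho)=s^2\int_0^\infty\frac{t\,g(t)}{(1+t)^2}\dd t\ .
\end{equation}
To check it, expand $s\theta=\sigma-\rho$ in the joint eigenbasis of $L_\sigma$ and $R_\rho$, and use
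$$
\int_0^\infty\frac{(a-b)^2}{a+tb}\,\frac{t\dd t}{(1+t)^2}=a\log\frac ab-a+b\ ,\qquad a\geq0\ ,\ b>0\ .
$$

\begin{lemma}\label{lem:g}
For all $t\geq1$, we have $v\,g(t)\leq\big(\frac12+c\,t^{-1/2}\big)I$.
\end{lemma}

\begin{proof}
Let $Q=\cT_t^{-1}\theta$, $A=Q+Q^*$ and $g=g(t)$. Then $\Tr[\theta A]=2g$, and
$$
g=\|\sigma^{1/2}Q\|_2^2+t\,\|\rho^{1/2}Q^*\|_2^2\ .
$$
Since $\sigma\leq K\rho$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{second}
\Tr[\sigma A^2]\leq\Big(\|\sigma^{1/2}Q\|_2+\sqrt K\,\|\rho^{1/2}Q^*\|_2\Big)^2\leq\Big(1+\frac Kt\Big)g\ .
\end{equation}

Next we bound $\|A\|$. From $\cT_t\one=\sigma+t\rho$ we get
$$
sQ=\Big(1+\frac1t\Big)\cT_t^{-1}\sigma-\frac1t\one\ ,\qquad \cT_t^{-1}\sigma=\int_0^\infty e^{-u\sigma}\sigma e^{-ut\rho}\dd u\ .
$$
For unit vectors $\xi$ and $\zeta$,
$$
|\langle\xi,(\cT_t^{-1}\sigma)\zeta\rangle|^2\leq\int_0^\infty\|\sigma^{1/2}e^{-u\sigma}\xi\|^2\dd u\int_0^\infty\|\sigma^{1/2}e^{-ut\rho}\zeta\|^2\dd u\leq\frac12\cdot\frac K{2t}\ .
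$$
Hence $\|A\|\leq c\,t^{-1/2}$.

Let $N=\Tr[\rho A^2]^{1/2}$. Applying \eqref{obs1} to $A$ and to $A^2$ yields
$$
g\leq c\sqrt I\,N\ ,\qquad |\Tr[\theta A^2]|\leq c\sqrt I\,\|A\|\,N\ .
$$
Since $N^2=\Tr[\sigma A^2]-s\Tr[\theta A^2]$, these bounds and \eqref{second} imply $N^2\leq c\sqrt I\,N$. Thus $N\leq c\sqrt I$, and
\begin{equation}\label{crude}
g\leq cI\ ,\qquad |\Tr[\theta A^2]|\leq c\,t^{-1/2}I\ .
\end{equation}
The two states differ by $\theta$, so \eqref{second} and \eqref{crude} show that both $\Tr[\sigma_0A^2]$ and $\Tr[\sigma_1A^2]$ are at most $g+c\,t^{-1/2}I$.

Once $t$ exceeds a constant depending only on the priors, $\|2A\|\leq1/2$. Then \eqref{obs2}, applied to $2A$, gives
$$
I\geq4vg-4v\big(\tfrac12+2\|A\|\big)\big(g+c\,t^{-1/2}I\big)\geq2vg-c\,t^{-1/2}I\ .
$$
For the remaining values of $t$, the assertion follows from \eqref{crude} by enlarging $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
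If $I=0$, then $\theta=0$ by \eqref{obs1}, and $\chi=0$. Suppose that $I$ is positive and small. As in \cite[Section 2]{CV17}, we cut off the resolvent integral at a large parameter and estimate its tail separately.

The function $g(t)$ is non-increasing and $t\,g(t)$ is non-decreasing. Moreover, $\cT_t\geq tR_\rho$ and $\sigma^{1/2}\rho^{-1}\sigma^{1/2}\leq K$ give
$$
s^2g(t)\leq t^{-1}\big(\Tr[\sigma^2\rho^{-1}]-1\big)\leq K/t\ .
$$
Splitting \eqref{LR} at $1$, $t_0$ and $T$, where $1\leq t_0\leq T$, we obtain
$$
s^{-2}S(\sigma\|\rho)\leq g(1)(1+\log t_0)+g(t_0)\log T+\frac cT\ .
$$
Take $T=1/I$ and $t_0=(\log T)^2$. By Lemma~\ref{lem:g}, for $x=0,1$,
\begin{equation}\label{each}
\frac v{s_x^2}\,S(\sigma_x\|\rho)\leq\frac I2\log\frac1I+c\,I\log\log\frac1I\ .
\end{equation}
Averaging with the weights $p_xs_x^2/v$ gives the same bound for $\chi$. Its right side is increasing for small $I$, which proves the upper bound in \eqref{weak}.

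For the lower bound, let $n>0$ be small, put $\epsilon=1/\log(1/n)$, and take
$$
\rho=\begin{pmatrix}1-n&0\\0&n\end{pmatrix}\ ,\qquad \theta=\epsilon\sqrt{n(1-n)}\begin{pmatrix}0&1\\1&0\end{pmatrix}\ .
$$
Since $-\epsilon\rho\leq\theta\leq\epsilon\rho$, the matrices $\sigma_x=\rho+s_x\theta$ are states.

Given a measurement, let $P(y)=\Tr[\rho M_y]$ and $z_y=\Tr[\theta M_y]/P(y)$. Then $|z_y|\leq\epsilon$. Positivity of $M_y$ gives
$$
\Tr[\theta M_y]^2\leq4\epsilon^2n(1-n)(M_y)_{11}(M_y)_{22}\leq4\epsilon^2n\,P(y)(M_y)_{22}\ ,
$$
so that $\sum_yP(y)z_y^2\leq4\epsilon^2n$. Using \eqref{basic} and $(1+z)\log(1+z)\leq z+(\frac12+|z|)z^2$ for $|z|\leq1/2$, we find
$$
I(X;Y)=\sum_{x,y}p_xP(y)(1+s_xz_y)\log(1+s_xz_y)\leq2v\epsilon^2n(1+2\epsilon)=:J\ .
$$
Thus $I\leq J$.

The smaller eigenvalue $\lambda_x$ of $\sigma_x$ satisfies
$$
\lambda_x(1-\lambda_x)=n(1-n)(1-s_x^2\epsilon^2)\ .
$$
This implies first $\lambda_x\leq n$, and then $\lambda_x\leq n(1-s_x^2\epsilon^2)$. By concavity of $h$,
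$$
\chi=\sum_xp_x\big(h(n)-h(\lambda_x)\big)\geq v\epsilon^2n\,h'(n)=\frac J{2(1+2\epsilon)}\log\frac{1-n}n\ .
$$
Finally, $\log(1/J)=\log(1/n)+2\log\log(1/n)+O(1)$, and $J$ takes all sufficiently small positive values as $n$ varies. This proves the lower bound in \eqref{weak}.
\end{proof}

\begin{remark}\label{rem:pure}
For a pure pair with overlap $F$, one has $\chi=E(2\sqrt{v(1-F^2)})$, and Levitin's formula \cite{L95} is $I=E(2\sqrt v)-E(2\sqrt v\,F)$. If $p_0\neq p_1$, letting $F\to1$ gives
$$
\chi\sim\frac{p_1-p_0}{\log(p_1/p_0)}\,I\log\frac1I\ .
$$
The coefficient is the logarithmic mean of the priors, which is strictly less than $1/2$. Thus, for every fixed pair of unequal priors, pure pairs fail to be extremal when $I$ is small.
\end{remark}

\section{Channel capacities}\label{Sec:Cap}

Regard $x\mapsto\sigma_x$ as a channel, and let $C$ and $C_1$ be the suprema of $\chi$ and of $I$ over the priors. Then $C$ is the capacity when the receiver may measure many outputs jointly \cite{H98,SW97}, and $C_1$ is the capacity when the same measurement is made separately on each output. It has been known since \cite{H79} that joint measurements can increase the capacity. The preceding results bound this gain, sharply, for an input alphabet of two letters.

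\begin{theorem}\label{thm:cap}
Let $x\mapsto\sigma_x$ be a binary-input channel with finite dimensional output. Then:

\smallskip\noindent{\it (1)} $C-C_1\leq\kappa_*$, with equality if and only if $(\sigma_0,\sigma_1)$ is a pure pair with overlap $2^{-1/2}$.

\smallskip\noindent{\it (2)} If some unitary conjugation exchanges $\sigma_0$ and $\sigma_1$, or if $C\geq\chi_*$, then $C_1\geq\Phi(C)$. Every pure pair gives equality.

\smallskip\noindent{\it (3)} There are absolute constants $c,c'>0$ such that, whenever $0<C_1\leq c'$,
$$
C\leq\frac{C_1}2\log\frac1{C_1}+c\,C_1\log\log\frac1{C_1}\ .
$$
The coefficient $1/2$ is optimal.
\end{theorem}

\begin{proof}
We may assume $\sigma_0\neq\sigma_1$, so that $C$ is attained at strictly positive priors. The function $\chi$ is concave in the priors. If a unitary conjugation exchanges the two states, it is also symmetric, and so it is largest at equal priors. This applies to pure pairs. For these, \eqref{purevalues} and Lemma~\ref{lem:pure} give
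\begin{equation}\label{purecap}
C=\log2-\psi(F^2)\ ,\qquad C_1=\psi(1-F^2)=\Phi(C)\ .
\end{equation}
Parts {\it (1)} and {\it (2)} now follow by applying Corollary~\ref{cor:gap} and Theorem~\ref{thm:main} at priors that attain $C$, and using $C_1\geq I$.

For {\it (3)}, let $\omega=(\sigma_0+\sigma_1)/2$. For any priors,
$$
\chi=\sum_xp_xS(\sigma_x\|\omega)-S(\rho\|\omega)\leq\max_xS(\sigma_x\|\omega)\ .
$$
Now use \eqref{each} for the equiprobable ensemble, for which $v=s_x^2$ and $I\leq C_1$. Letting $F\to1$ in \eqref{purecap} shows that the coefficient cannot be lowered.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV17} E.~A. Carlen and A. Vershynina, {\em Recovery map stability for the data processing inequality}, J. Phys. A {\bf 53} (2020), 035204.

\bibitem{DHLST04} D.~P. DiVincenzo, M. Horodecki, D.~W. Leung, J.~A. Smolin and B.~M. Terhal, {\em Locking classical correlations in quantum states}, Phys. Rev. Lett. {\bf 92} (2004), 067902.

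\bibitem{F98} C.~A. Fuchs, {\em Just two nonorthogonal quantum states}, arXiv:quant-ph/9810032.

\bibitem{FC94} C.~A. Fuchs and C.~M. Caves, {\em Ensemble-dependent bounds for accessible information in quantum mechanics}, Phys. Rev. Lett. {\bf 73} (1994), 3047--3050. See also arXiv:quant-ph/9604001.

\bibitem{FG99} C.~A. Fuchs and J. van de Graaf, {\em Cryptographic distinguishability measures for quantum-mechanical states}, IEEE Trans. Inform. Theory {\bf 45} (1999), 1216--1227.

\bibitem{H73} A.~S. Holevo, {\em Bounds for the quantity of information transmitted by a quantum communication channel}, Probl. Inform. Transm. {\bf 9} (1973), 177--183.

\bibitem{H79} A.~S. Holevo, {\em On capacity of a quantum communications channel}, Probl. Inform. Transm. {\bf 15} (1979), 247--253.

\bibitem{H98} A.~S. Holevo, {\em The capacity of the quantum channel with general signal states}, IEEE Trans. Inform. Theory {\bf 44} (1998), 269--273.

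\bibitem{JN06} R. Jain and A. Nayak, {\em Accessible versus Holevo information for a binary random variable}, arXiv:quant-ph/0603278.

\bibitem{LR99} A. Lesniewski and M.~B. Ruskai, {\em Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. {\bf 40} (1999), 5702--5724.

\bibitem{L95} L.~B. Levitin, {\em Optimal quantum measurements for two pure and mixed states}, in Quantum Communications and Measurement, Plenum, New York, 1995, 439--448.

\bibitem{NS09} M. Nussbaum and A. Szko\l a, {\em The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. {\bf 37} (2009), 1040--1057.

\bibitem{P71} S.~D. Personick, {\em Application of quantum estimation theory to analog communication over quantum channels}, IEEE Trans. Inform. Theory {\bf 17} (1971), 240--246.

\bibitem{RFZ10} W. Roga, M. Fannes and K. \.Zyczkowski, {\em Universal bounds for the Holevo quantity, coherent information, and the Jensen--Shannon divergence}, Phys. Rev. Lett. {\bf 105} (2010), 040505.

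\bibitem{SW97} B. Schumacher and M.~D. Westmoreland, {\em Sending classical information via noisy quantum channels}, Phys. Rev. A {\bf 56} (1997), 131--138.

\bibitem{W98} W.~K. Wootters, {\em Entanglement of formation of an arbitrary state of two qubits}, Phys. Rev. Lett. {\bf 80} (1998), 2245--2248.

\end{thebibliography}

\end{document}
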